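\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.7cm, bottom=2.7cm, left=3cm, right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dO}{d_{\Omega}}

\title{A short proof of the winding laws for harmonic geodesic rays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of B\'enard's limit theorems for the winding of a geodesic ray drawn from a harmonic measure on a Gromov hyperbolic space. The winding is compared with one stationary martingale run at a random speed. As a by-product, the gambler's ruin estimate holds under a second moment instead of an exponential one.
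\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Winding of $\nu$-typical rays}

Consider a finitely generated group $\Gamma$ of isometries of a proper geodesic hyperbolic space $(\Omega,\dO)$ with basepoint $o$. Let $\mu$ be a probability measure on $\Gamma$ which is \emph{non-elementary}: some two hyperbolic isometries without common fixed point lie in the semigroup spanned by its support. The $\mu$-walk started at $o$ converges to a random point $\xi\in\partial\Omega$, whose law $\nu$ is the \emph{harmonic measure}. We denote by $r_\xi:\R^+\to\Omega$ a geodesic ray from $o$ to $\xi$, chosen measurably in $\xi$.

The winding of this ray is recorded by a measurable map $i:\Omega\to\R^d$ which is \emph{$\Gamma$-equivariant}, that is,
$$i(\gamma x)=\pi(\gamma)+i(x) \qquad (\gamma\in\Gamma,\ x\in\Omega)$$
for a morphism $\pi:\Gamma\to\R^d$. The model is a primitive of a $\Gamma$-invariant closed $1$-form. The map $i$ is \emph{locally bounded} if it is bounded on balls, and \emph{quasi-Lipschitz} if $\|i(x)-i(y)\|\leq C\dO(x,y)+C$ for some constant $C$. Moments of $\mu$ refer to a word metric on $\Gamma$.

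Our purpose is to reprove the two statements below, which form the main result of B\'enard \cite[Theorems 1.4 and 1.5]{Ben24}.

\begin{thm}[Quasi-Lipschitz case]\label{thm-I}
Suppose that $i$ is quasi-Lipschitz, and let $\xi$ have law $\nu$.
\begin{itemize}
\item \emph{(LLN)} Under a first moment, there is $e_\nu\in\R^d$ such that $i(r_\xi(t))/t\to e_\nu$ almost surely.
\end{itemize}
Put $X(t)=i(r_\xi(t))-te_\nu$.
\begin{itemize}
\item \emph{(CLT)} Under a second moment, $X(t)/\sqrt t$ converges in law to a centered Gaussian distribution $\mathcal N(0,A_\nu)$, possibly degenerate.
\item \emph{(LIL)} Under a second moment, the accumulation points of $X(t)/\sqrt{2t\log\log t}$ as $t\to\infty$ almost surely form the set $A_\nu^{1/2}(\overline B(0,1))$, where $\overline B(0,1)$ is the closed Euclidean unit ball.
\item \emph{(PLD)} Under an exponential moment, each $\alpha>0$ admits $D,c>0$ such that $\nu\{\|X(t)\|\geq\alpha t\}\leq D\exp(-ct)$ for all $t\geq0$.
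\item \emph{(GR)} Assume a second moment, $d=1$ and $A_\nu>0$. Let $k,l>0$, let $k_s\sim sk$ and $l_s\sim sl$ as $s\to\infty$, and set $T_s^+=\inf\{t: X(t)>l_s\}$, $T_s^-=\inf\{t:X(t)<-k_s\}$. Then $\nu\{T^+_s<T^-_s\}\to k/(k+l)$.
\end{itemize}
\end{thm}

\begin{thm}[Locally bounded case]\label{thm-II}
Suppose only that $i$ is locally bounded, and let $\xi$ have law $\nu$.
\begin{itemize}
\item \emph{(WLLN)} Under a first moment, $i(r_\xi(t))/t$ converges in probability to some $e_\nu\in\R^d$.
\item \emph{(CLT)} Under a second moment, $(i(r_\xi(t))-te_\nu)/\sqrt t$ converges in law to a centered Gaussian distribution $\mathcal N(0,A_\nu)$, possibly degenerate.
\end{itemize}
\end{thm}

\noindent{\bf Remark.} In \cite{Ben24}, (GR) is proved under an exponential moment. All other hypotheses are unchanged.

\bigskip
\noindent{\bf Mean and covariance matrix.} We also recover the formulas of \cite{Ben24} for $e_\nu$ and $A_\nu$. Write $\lambda$ for the rate of escape of the walk, and $h_x=\dO(x,\cdot)-\dO(x,o)$ for $x\in\Omega$. Then $e_\nu=\lambda^{-1}\int\pi\,d\mu$, and
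\begin{equation}\label{cov}
\lambda A_\nu=\lim_{n\to\infty}\frac1n\int_\Gamma\big(\pi(\gamma)-h(\gamma o)e_\nu\big)\,{}^t\big(\pi(\gamma)-h(\gamma o)e_\nu\big)\,d\mu^{*n}(\gamma),
\end{equation}
uniformly over all pointwise limits $h$ of functions $h_x$. These include the points of the Busemann boundary.

\bigskip
\noindent{\bf Historical comments.} Theorem \ref{thm-I} has been applied to noise stability \cite{BT26} and to the singularity of harmonic measures \cite{Ben26}. The only proof we know of is the original one. It draws on the tracking theorems of Tiozzo and Choi \cite{Tio15,Choi23}, on the large deviation and regularity estimates of \cite{BMSS23}, and on the centering of the Busemann cocycle by Benoist and Quint \cite{BQ16}. The resulting martingale is not stationary and is observed at stopping times. An appendix of \cite{Ben24} therefore develops, one at a time, the central limit theorem with stopping times, the law of the iterated logarithm, the ruin estimate and the exit estimates for general cocycles. The recent invariance principle of \cite{AS26}, obtained with transfer operators, concerns the Green metric of a hyperbolic group and bounded increments, so it does not cover the present setting.

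\subsection{Strategy and organization of the paper}

We use none of the results just listed. From the theory of walks on hyperbolic spaces we take only the following, which is the background against which $\nu$ and $\lambda$ are defined; see \cite[Section 3]{BQ16} and \cite[Theorems 1.1 and 1.2]{MT18}. Let $b_1,b_2,\dots$ be independent with law $\mu$, and put
$$w_n=b_1\cdots b_n,\qquad z_n=w_no,\qquad |g|=\dO(o,go).$$

\begin{fact}\label{fact}
For non-elementary $\mu$, the sequence $z_n$ converges almost surely to a point $\xi\in\partial\Omega$, and the law of $\xi$ has no atom. Under a first moment, $|w_n|/n$ converges almost surely and in $L^1$ to a constant $\lambda>0$.
\end{fact}

\noindent The remaining inputs are classical theorems of probability: the Hsu--Robbins theorem, and the two functional limit theorems for real stationary martingales recalled in Appendix \ref{app}.

As in \cite{Ben24}, we compare $X(t)$ with $Q_n=\pi(w_n)-|w_n|e_\nu$. Two changes shorten the argument.

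First, we do not show that the path stays near the ray. It is enough that \emph{the ray stays near the path}, and this is a deterministic property (Section \ref{sec-track}). It is a weighted form of the exponential divergence of geodesics \cite[III.H.1.6]{BH99}; divergence was used for tracking by Sisto \cite{Sis17}. Theorem \ref{thm-II} needs in addition a tightness estimate. There we follow B\'enard in stopping the walk when it leaves a ball, but we bound the overshoot by counting visits.

Second, $Q_n$ stays at bounded distance from a \emph{stationary} martingale (Section \ref{sec-norm}), built without any Busemann boundary. The construction is modelled on that of Bj\"orklund and Hartnick for quasimorphisms \cite{BH11}. The norm $|\cdot|$ is not a quasimorphism, but its defect is a Gromov product, which is bounded in mean. This point of view is that of Mathieu and Sisto \cite{MS20}. Such bounds are known \cite{BQ16,Choi23}, and we prove the one we need by integrating a single recursive inequality.

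Section \ref{sec-laws} combines the two comparisons. The CLT, LIL and GR then come from the same time change of the martingale.

\section{Tracking of geodesic rays}\label{sec-track}

We show that every point of the ray $r=r_\xi$ is close to the sample path $(z_n)$.

\bigskip
We work on $\Gamma^{\Z}$ with the completed measure $\Pb=\mu^{\otimes\Z}$ and coordinates $(b_j)_{j\in\Z}$. The functions $|g|$ and $\|\pi(g)\|$ are subadditive, so they inherit the moments of the word length. The Gromov product $(x|y)_p=\frac12(\dO(p,x)+\dO(p,y)-\dO(x,y))$ satisfies, for some $\delta\geq0$,
\begin{gather}
(x|z)_p\geq\min\{(x|y)_p,(y|z)_p\}-\delta,\label{hyp}\\
(x|y)_p+(x|p)_y=\dO(p,y).\label{sum}
\end{gather}
Since $(r(n)|z_n)_o\to\infty$, these relations give, for fixed $t$ and all large $n$,
\begin{equation}\label{ray}
(r(t)|z_n)_o\geq t-\delta,\qquad\text{that is,}\qquad (o|z_n)_{r(t)}\leq\delta.
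\end{equation}

\begin{lemma}[The ray is near the path]\label{near}
Whenever $z_n\to\xi$, each $t\geq0$ admits an index $j\geq1$ such that
$$\dO(r(t),z_j)\leq|b_j|+2\delta\log_2(2j).$$
\end{lemma}

\begin{proof}
Let $p=r(t)$, and call $(z_a|z_c)_p$ the cost of an integer interval $[a,c]$. By \eqref{hyp}, if an interval is cut in two, one of the pieces costs at most $\delta$ more than the whole. By \eqref{ray}, the interval $[0,2^q-1]$ costs at most $\delta$ for large $q$. Cut it successively at $1,3,7,\dots$, each time keeping such a piece, and stop once the piece kept has the form $[2^l-1,2^{l+1}-1]$. This takes at most $l+1$ cuts. After $l$ further bisections we reach an interval $[j-1,j]$ with $j\geq2^l$ and cost at most $(2l+2)\delta\leq2\delta\log_2(2j)$. By \eqref{sum}, $\dO(p,z_j)$ exceeds this cost by at most $\dO(z_{j-1},z_j)=|b_j|$.
\end{proof}

The absence of atoms enters through the next lemma.

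\begin{lemma}\label{atom}
As $R\to\infty$, we have $\sup_{x\in\Omega}\Pb\big(\sup_n(x|z_n)_o>R\big)\to0$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps>0$ and points $x_j$ for which the events $\{\sup_n(x_j|z_n)_o>j\}$ have probability at least $\eps$. Then $\dO(o,x_j)>j$, so after extraction $x_j\to\eta\in\partial\Omega$. With probability at least $\eps$, infinitely many of these events occur. In that case $(x_j|z_{n_j})_o\to\infty$ along a subsequence, so $n_j\to\infty$ and $\xi=\eta$. This contradicts Fact \ref{fact}.
\end{proof}

Let $\rho(t)=\min_{n\geq0}\dO(r(t),z_n)$, and let $n(t)$ be the first index attaining the minimum. Both are almost surely locally bounded in $t$, because $\rho(t)\leq t$, $|w_{n(t)}|\leq2t$ and $|w_n|\to\infty$.

\begin{prop}[Tracking]\label{track}
\leavevmode
\begin{enumerate}
\item Under a $p$-th moment, $p\in\{1,2\}$, we have almost surely $\rho(t)=o(t^{1/p})$ and $n(t)\sim t/\lambda$.
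\item Under a first moment, the family of random variables $(\rho(t))_{t>0}$ is tight.
\end{enumerate}
\end{prop}

\begin{proof}
1. By Borel--Cantelli, the bound in Lemma \ref{near} is almost surely $o(j^{1/p})$ as $j\to\infty$. The index $j=j(t)$ of that lemma satisfies $\big||w_j|-t\big|\leq\dO(r(t),z_j)$. Hence $j(t)\to\infty$ and $t\sim\lambda j(t)$, which gives $\rho(t)=o(t^{1/p})$. In turn, $\big||w_{n(t)}|-t\big|\leq\rho(t)=o(t)$ gives $n(t)\sim t/\lambda$.

\smallskip
2. Let $\tau$ be the first $n$ with $|w_n|\geq t$, and let $G=\sup_{n\geq\tau}(o|z_n)_{z_\tau}$. For large $n$, relations \eqref{hyp}--\eqref{ray} give
$$(r(t)|z_\tau)_o\geq\min\{t-\delta,\,|w_\tau|-G\}-\delta\geq t-G-2\delta.$$
Therefore
$$\rho(t)\leq t+|w_\tau|-2(r(t)|z_\tau)_o\leq|b_\tau|+2G+4\delta.$$
The strong Markov property and Lemma \ref{atom}, with $x=w_\tau^{-1}o$, show that $G$ is tight uniformly in $t$. It remains to treat $|b_\tau|$.

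We have $|gw_n|-|g|=|w_n|-2(g^{-1}o|z_n)_o$. By Lemma \ref{atom}, there is thus $N$ such that, for every $g\in\Gamma$,
$$\Pb\big(|gw_n|>|g|+1\text{ for all }n\geq N\big)\geq1/2.$$
Let $V$ be the number of visits of $(|w_n|)$ to a given interval of length $1$. The strong Markov property at visit number $(k-1)N+1$ yields $\Pb(V>kN)\leq\frac12\Pb(V>(k-1)N)$, so $\E V\leq2N$. Decomposing according to the values of $\tau-1$ and $b_\tau$, we get
$$\Pb(|b_\tau|>R)\leq\sum_{|\gamma|>R}\mu(\gamma)\sum_{n\geq0}\Pb\big(t-|\gamma|\leq|w_n|<t\big)\leq2N\sum_{|\gamma|>R}\mu(\gamma)(|\gamma|+1).$$
The last sum does not depend on $t$ and tends to $0$ as $R\to\infty$.
\end{proof}

\section{The norm and a stationary martingale}\label{sec-norm}

We replace $Q_n$ by a martingale with stationary increments. In this section $\mu$ has a second moment. We set
$$e_\nu=\lambda^{-1}\E\,\pi(b_1),\qquad s_n=|b_1|+\dots+|b_n|,\qquad m=\E|b_1|\geq\lambda.$$

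\subsection{The defect of the norm}

We use the Hsu--Robbins theorem \cite{HR47}: the partial sums $s_n$ of square integrable i.i.d.\ variables with mean $m$ satisfy $\sum_n\Pb(|s_n-mn|>\eps n)<\infty$ for every $\eps>0$.

\begin{lemma}[Deviation inequality]\label{dev}
The function $F(R)=\sup_{x\in\Omega,\,n\geq0}\Pb((x|z_n)_o>R)$ is integrable on $\R^+$. In particular, $K=\sup_{x,n}\E\,(x|z_n)_o$ is finite.
\end{lemma}

\begin{proof}
Write \eqref{hyp} for the points $o,y,z$ with basepoint $x$, and convert each product by \eqref{sum}. This gives
\begin{equation}\label{rec}
(x|z)_o\leq\delta+\max\{(x|y)_o,\ (x|z)_y-h_x(y)\}.
\end{equation}
Let $F_n(R)=\sup_{x}\max_{j\leq n}\Pb((x|z_j)_o>R)$. This is non-increasing in $R$, and its integral $I_n$ over $\R^+$ is at most $\E s_n<\infty$. Given $R$, put $N=\lfloor R/(4m)\rfloor$, $c=\lambda/(8m)$, and
$$\eps(R)=\sup_x\Pb\big(h_x(z_N)<cR+\delta\big).$$
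Since $h_x(z_N)=|w_N|-2(x|z_N)_o$ and $|w_N|/R\to2c$, Lemma \ref{atom} shows that $\eps(R)\to0$ as $R\to\infty$.

Suppose that $s_N+\delta\leq R/2$ and $(x|z_j)_o>R$, where $j\leq n$. Then $j>N$, and \eqref{rec} with $y=z_N$ forces
$$(x|z_j)_{z_N}>R-\delta+h_x(z_N).$$
The threshold on the right is at least $R/2$, and it is at least $(1+c)R$ outside an event of probability at most $\eps(R)$. Given $b_1,\dots,b_N$, the left side is distributed as $(x'|z_{j-N})_o$ for the fixed point $x'=w_N^{-1}x$. Hence
$$F_n(R)\leq\Pb(s_N>R/2-\delta)+F_n((1+c)R)+\eps(R)F_n(R/2).$$
As $R/2\geq2mN$, the first term on the right has a finite integral $C$ over $\R^+$, by Hsu--Robbins. Choose $R_0$ such that $\theta=(1+c)^{-1}+2\sup_{R\geq R_0}\eps(R)<1$. Integrating over $[R_0,\infty)$, we obtain $I_n\leq R_0+C+\theta I_n$. So $I_n\leq(R_0+C)/(1-\theta)$, and we conclude by monotone convergence.
\end{proof}

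\subsection{The martingale}

Averaging the norm along the walk makes it harmonic up to the drift. Averaging along the past then makes the increments stationary.

\begin{lemma}\label{harm}
There is $L:\Gamma\to\R$ such that, for all $g\in\Gamma$,
$$|g|-2K\leq L(g)\leq|g|\qquad\text{and}\qquad\E\,L(gb_1)=L(g)+\lambda.$$
\end{lemma}

\begin{proof}
Set $L_N(g)=\frac1N\sum_{j=0}^{N-1}\E(|gw_j|-|w_j|)$. Since $|gw_j|-|w_j|=|g|-2(g^{-1}o|z_j)_o$, we have $|g|-2K\leq L_N(g)\leq|g|$. Telescoping,
$$\E\,L_N(gb_1)-L_N(g)=\tfrac1N\big(\E|gw_N|-|g|\big)\longrightarrow\lambda.$$
As $\Gamma$ is countable, a subsequence of $(L_N)$ converges pointwise. Its limit is suitable, by dominated convergence.
\end{proof}

Put $\Phi(g)=\pi(g)-L(g)e_\nu$ and $\kappa(\gamma)=\|\pi(\gamma)\|+(|\gamma|+2K)\|e_\nu\|$. Then
\begin{equation}\label{Phi}
\E\,\Phi(gb_1)=\Phi(g),\qquad\|\Phi(g\gamma)-\Phi(g)\|\leq\kappa(\gamma).
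\end{equation}

\begin{prop}[Martingale approximation]\label{mart}
There is a stationary ergodic sequence $(Y_n)_{n\geq1}$ of square integrable martingale differences in $\R^d$ whose partial sums $M(n)$ satisfy
$$\sup_n\|M(n)-Q_n\|<\infty\qquad\text{almost surely.}$$
\end{prop}

\begin{proof}
Let $T$ be the shift, $(Tb)_j=b_{j+1}$, and let $u_a=b_{1-a}\cdots b_0$. Define
$$Y_n^N=\frac1N\sum_{a=1}^N\big(\Phi(u_aw_n)-\Phi(u_aw_{n-1})\big).$$
By \eqref{Phi}, these are martingale differences for the filtration $\sigma(b_j:j\leq n)$, and $\|Y_n^N\|\leq\kappa(b_n)\in L^2$. Since $(u_aw_n)\circ T=u_{a-1}w_{n+1}$, we also have
$$\|Y_n^N\circ T-Y_{n+1}^N\|\leq2\kappa(b_{n+1})/N.$$
Choose a subsequence of $N$ along which $Y_1^N$ has a weak limit $Y_1$ in $L^2$. Along it, each $Y_n^N$ converges weakly to $Y_n=Y_1\circ T^{n-1}$. This sequence is stationary and ergodic because $T$ is a Bernoulli shift. It consists of martingale differences, because closed subspaces of $L^2$ are weakly closed.

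For all $u,w\in\Gamma$, Lemma \ref{harm} gives $\big|L(uw)-L(u)-|w|\big|\leq2K+2(u^{-1}o|wo)_o$. Hence
\begin{equation}\label{approx}
\|Y_1^N+\dots+Y_n^N-Q_n\|\leq2\|e_\nu\|\Big(K+\frac1N\sum_{a=1}^N(u_a^{-1}o|z_n)_o\Big).
\end{equation}
Now $(u_a^{-1})_a$ is a walk independent of $(w_n)$, driven by the image of $\mu$ under inversion, which is again non-elementary. By Fact \ref{fact}, the sequences $(u_a^{-1}o)$ and $(z_n)$ almost surely converge to distinct boundary points. So $H=\sup_{a,n}(u_a^{-1}o|z_n)_o$ is almost surely finite. The set of $Z\in L^2$ with $\|Z-Q_n\|\leq2\|e_\nu\|(K+H)$ almost surely is convex and closed, hence weakly closed. By \eqref{approx}, it contains $M(n)$.
\end{proof}

We extend $M$ to $\R^+$ by affine interpolation, with $M(0)=0$, and we set $A_\nu=\lambda^{-1}\E(Y_1\,{}^tY_1)$.

\section{Limit laws for geodesic rays}\label{sec-laws}

We now prove Theorems \ref{thm-I} and \ref{thm-II}, with $e_\nu=\lambda^{-1}\E\,\pi(b_1)$ and $X(t)=i(r(t))-te_\nu$. By equivariance, $X(t)-Q_n=i(w_n^{-1}r(t))+(|w_n|-t)e_\nu$. Thus, for all $t$ and $n$,
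\begin{equation}\label{compare}
\|X(t)-Q_n\|\leq\omega\big(\dO(r(t),z_n)\big),\qquad\text{where }\ \omega(R)=R\|e_\nu\|+\sup_{\dO(o,x)\leq R}\|i(x)\|.
\end{equation}
The function $\omega$ is finite if $i$ is locally bounded, and $\omega(R)=O(1+R)$ if $i$ is quasi-Lipschitz.

\subsection{Law of large numbers}

\begin{proof}[Proof of (LLN) and (WLLN)]
The law of large numbers for $\pi(w_n)$ and Fact \ref{fact} give $Q_n=o(n)$, so $Q_{n(t)}=o(t)$ almost surely. By \eqref{compare}, $\|X(t)-Q_{n(t)}\|\leq\omega(\rho(t))$. By Proposition \ref{track}, this is almost surely $o(t)$ when $i$ is quasi-Lipschitz, and it is tight when $i$ is locally bounded.
\end{proof}

\subsection{Central limit theorem}

The next lemma also underlies (LIL) and (GR). We write $a(t)=\sqrt{2t\log\log t}$.

\begin{lemma}\label{reduce}
Assume a second moment, and put $\Delta(t)=\|X(t)-M(t/\lambda)\|$.
\begin{enumerate}
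\item If $i$ is locally bounded, then $\Delta(t)/\sqrt t\to0$ in probability.
\item If $i$ is quasi-Lipschitz, then $\Delta(t)=o(a(t))$ almost surely, and $\sup_{t\leq s}\Delta(t)/\sqrt s\to0$ in probability.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{compare},
$$\Delta(t)\leq\omega(\rho(t))+\sup_n\|Q_n-M(n)\|+\|M(n(t))-M(t/\lambda)\|.$$
By Proposition \ref{track}, the first term is tight in case 1. In case 2 it is almost surely locally bounded and $o(\sqrt t)$. The second term is finite by Proposition \ref{mart}. Since $n(t)\sim t/\lambda$, the third is handled by Corollary \ref{vector}(1).
\end{proof}

\begin{proof}[Proof of (CLT) in both theorems]
By Corollary \ref{vector}(2), $M(t/\lambda)/\sqrt t$ converges in law to $\mathcal N(0,A_\nu)$. Apply Lemma \ref{reduce}(1).
\end{proof}

\subsection{The covariance matrix}

We check \eqref{cov}, which is not needed for the limit laws. Let $K_n=\sup_x\|(x|z_n)_o\|_{L^2}$. Since $(x|z_n)_o\leq s_n$,
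$$K_n^2\leq\int_0^{2mn}2RF(R)\,dR+4\,\E\big((s_n-mn)^2\,\mathbf 1_{s_n>2mn}\big)=o(n).$$
Here we used Lemma \ref{dev} with dominated convergence for the first term, and the uniform integrability of $(s_n-mn)^2/n$ for the second. In \eqref{approx}, $u_a$ is independent of $z_n$. The $L^2$-norm is weakly lower semicontinuous, so $\|M(n)-Q_n\|_{L^2}\leq2\|e_\nu\|(K+K_n)$. Moreover $\||w_n|-h(z_n)\|_{L^2}\leq2K_n$ for $h=h_x$, and by Fatou's lemma for all limits $h$ of such functions. Thus
$$\pi(w_n)-h(z_n)e_\nu=M(n)+o(\sqrt n)\quad\text{in }L^2,\text{ uniformly in }h.$$
As $M(n)$ has covariance matrix $n\lambda A_\nu$, formula \eqref{cov} follows.

\subsection{Law of the iterated logarithm}

\begin{proof}[Proof of (LIL)]
By Lemma \ref{reduce}(2), $X(t)/a(t)$ and $M(t/\lambda)/a(t)$ have the same accumulation points. Since $a(t)\sim\sqrt\lambda\,a(t/\lambda)$, Corollary \ref{vector}(3) identifies their set as $A_\nu^{1/2}(\overline B(0,1))$.
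\end{proof}

\subsection{Principle of large deviations}

\begin{proof}[Proof of (PLD)]
Fix $\eps\in(0,\lambda/6)$, and let $E_t$ be the event that
$$|b_j|+\big||w_j|-j\lambda\big|+\|Q_j\|\leq\eps(j+t)\qquad\text{for all }j\geq1.$$
We claim that $\Pb(E_t^c)$ decays exponentially in $t$. By Lemma \ref{harm}, the sequences $|w_j|-j\lambda$ and $Q_j$ are at deterministically bounded distance from the martingales $L(w_j)-j\lambda$ and $\Phi(w_j)$. Let $N_j$ be a coordinate of one of these, shifted so that $N_0=0$. Its $j$-th increment is bounded by a fixed function of $b_j$ having an exponential moment. The inequality $\exp x\leq1+x+x^2\exp|x|$ therefore gives $\E\exp(\pm sN_j)\leq\exp(Cs^2j)$ for small $s>0$. For any $\eta>0$, taking also $s\leq\eta/(2C)$, we get
$$\Pb\big(|N_j|>\eta(j+t)\big)\leq2\exp\big(-s\eta(j+t)/2\big).$$
Markov's inequality gives a similar bound for $|b_j|$. Summing over $j$ proves the claim.

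Take $t$ so large that $2\delta\log_2(2j)\leq\eps(j+t)$ for all $j\geq1$. On $E_t$, the index $j$ of Lemma \ref{near} satisfies $\dO(r(t),z_j)\leq2\eps(j+t)$. Hence $j\lambda\leq t+3\eps(j+t)$, which implies $j\leq(1+2/\lambda)t$. By \eqref{compare},
$$\|X(t)\|\leq\eps(j+t)+\omega\big(2\eps(j+t)\big)\leq C'(1+\eps t),$$
with $C'$ independent of $\eps$. If $\eps<\alpha/(2C')$, then $\|X(t)\|<\alpha t$ on $E_t$ for all large $t$. Small values of $t$ are absorbed in the constant $D$.
\end{proof}

\subsection{Gambler's ruin}

\begin{proof}[Proof of (GR)]
Let $Z_s(u)=M(s^2u/\lambda)/s$. Fix $U>0$ and $\eta\in(0,k)$. By Theorem \ref{scalar}, $Z_s$ converges in law in $C([0,U])$ to a Brownian motion $W$ of variance $A_\nu>0$. By Lemma \ref{reduce}(2),
$$\sup_{u\leq U}|X(s^2u)/s-Z_s(u)|\longrightarrow0\quad\text{in probability.}$$
Let $O\subset C([0,U])$ be the open set of functions $f$ for which there are $u<u'\leq U$ with $f(u)>l+\eta$ and $\min_{[0,u']}f>-k+\eta$. For large $s$, if $Z_s\in O$ and the supremum above is less than $\eta/2$, then $T_s^+<T_s^-$. Hence
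$$\liminf_{s\to\infty}\Pb(T_s^+<T_s^-)\geq\Pb(W\in O).$$
As $U\to\infty$, the right side tends to the Brownian ruin probability $(k-\eta)/(k+l)$. Letting $\eta\to0$, we find that the lower limit is at least $k/(k+l)$. By symmetry, $\liminf\Pb(T_s^-<T_s^+)\geq l/(k+l)$. The two events are disjoint, so both probabilities converge to these values.
\end{proof}

\appendix

\section{Appendix: Limit laws for stationary martingales}\label{app}

We recall two classical theorems and deduce the form used above. Let $(Y_n)_{n\geq1}$ be any stationary ergodic sequence of square integrable martingale differences in $\R^d$, with covariance matrix $\Sigma$. Let $M:\R^+\to\R^d$ be the affine interpolation of its partial sums.

\begin{thm}\label{scalar}
Suppose $d=1$.
\begin{enumerate}
\item \emph{(Billingsley \cite[Theorem 23.1]{Bil68})} For each $U>0$, as $s\to\infty$, the process $(M(su)/\sqrt s)_{u\leq U}$ converges in law in $C([0,U])$ to a Brownian motion of variance $\Sigma$.
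\item \emph{(Stout \cite{Sto70}, Heyde--Scott \cite{HS73})} Almost surely, $\limsup M(n)/a(n)=\sqrt\Sigma$, and the functions $u\mapsto M(nu)/a(n)$, $n\geq3$, form a relatively compact subset of $C([0,1])$.
\end{enumerate}
\end{thm}

\begin{cor}\label{vector}
Let $d$ be arbitrary.
\begin{enumerate}
\item Let $\theta:\R^+\to\R^+$ be a random locally bounded function with $\theta(t)\sim ct$ almost surely, where $c>0$ is a constant. Then $M(\theta(t))-M(ct)=o(a(t))$ almost surely, and $\sup_{t\leq s}\|M(\theta(t))-M(ct)\|/\sqrt s\to0$ in probability.
\item $M(t)/\sqrt t$ converges in law to $\mathcal N(0,\Sigma)$.
\item Almost surely, the set of accumulation points of $M(t)/a(t)$ is $\Sigma^{1/2}(\overline B(0,1))$.
\end{enumerate}
\end{cor}

\begin{proof}
1. We may work with one coordinate. Almost surely, $\sup_{t\leq s}|\theta(t)-ct|=o(s)$. The first assertion then follows from the equicontinuity of the relatively compact family in Theorem \ref{scalar}(2). The second follows from the tightness in $C([0,2c])$ of the processes in Theorem \ref{scalar}(1).

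\smallskip
2. Apply Theorem \ref{scalar}(1) to every linear form of $M$.

\smallskip
3. We use an argument of Finkelstein \cite{Fin71}. By item 1 with $\theta(t)=\lfloor t\rfloor$, integer times suffice. The $Y_n$ take values in the range of $\Sigma$, so a linear change of coordinates reduces us to the case where $\Sigma$ is the identity. Append to $(Y_n)$ an independent sequence of i.i.d.\ symmetric signs. This gives stationary ergodic martingale differences in $\R^{d+1}$ with identity covariance; call their partial sums $\widetilde M(n)$. Almost surely,
$$\limsup\,\langle v,\widetilde M(n)\rangle/a(n)=1$$
for all $v$ in a countable dense set of unit vectors. So $\widetilde M(n)/a(n)$ is bounded and accumulates only in the closed unit ball. For each such $v$, some accumulation point $y$ has $\langle v,y\rangle=1$, which forces $y=v$. The set of accumulation points is closed, so it contains the unit sphere of $\R^{d+1}$. Its projection to $\R^d$ is therefore exactly $\overline B(0,1)$.
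\end{proof}

\end{document}
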